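\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\R{\mathbb R}
\def\Rn{\mathbb R^n}
\def\W{\mathcal W}
\def\G{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[On the impossibility of a Muckenhoupt type characterization]
{On the impossibility of a Muckenhoupt type characterization of the two-weighted maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B20, 42B35}
\keywords{Two-weighted inequality, bump condition, Hardy--Littlewood maximal operator, Hilbert transform, doubling weight}

\begin{abstract}
We prove that the boundedness of the Hardy--Littlewood maximal operator from $L^p(v)$ into $L^p(w)$, $1<p<\infty$, cannot be characterized by a condition of Muckenhoupt type, even for doubling weights. Such a condition may involve any fixed number of cubes, the joint distribution of the weights on these cubes, and finitely many nonlinear and nonlocal averages of each weight, subject to a mild continuity assumption. The same holds for the strong and the weak type inequality for the Hilbert transform. In fact, we construct one couple of doubling weights for which the maximal operator and all Calder\'on--Zygmund operators are bounded, but which satisfies no sufficient condition of this type. We also identify the strongest necessary condition given by products of norms of the two weights.
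\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{S:intro}

The Hardy--Littlewood maximal function of $f\in L^1_{\rm loc}(\Rn)$ is
$$
Mf(x)=\sup_{Q\ni x}\av{|f|}_Q, \qquad\text{where}\quad \av{f}_Q=\frac1{|Q|}\int_Q f.
$$
All cubes have sides parallel to the axes, and $c_Q$ and $\ell(Q)$ denote the center and the sidelength of $Q$. Given $1<p<\infty$, we are concerned with the weights $w$, $v$ for which
\begin{equation}\label{E:M}
\int_{\Rn}(Mf)^p w\leq C\int_{\Rn}|f|^p v
\end{equation}
holds for every $f$. We write $p'=\frac p{p-1}$, $\sigma=v^{1-p'}$ and $u(E)=\int_E u$, and we usually describe a couple of weights by $(w,\sigma)$.

When $w=v$, Muckenhoupt~\cite{M} proved that~\eqref{E:M} is equivalent to
\begin{equation}\label{E:ap}
\sup_Q\, \av{w}_Q\av{\sigma}_Q^{p-1}<\infty.
\end{equation}
For two weights this condition is too weak. Sawyer~\cite{Sa} showed that~\eqref{E:M} is equivalent to the testing condition
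\begin{equation}\label{E:sawyer}
\int_Q (M(\sigma\chi_Q))^p w\leq C\sigma(Q)<\infty \quad\text{for all cubes } Q,
\end{equation}
in which the operator is applied to one weight and the result is integrated against the other. It is an old problem, recalled in~\cite{Sl}, whether~\eqref{E:sawyer} can be replaced by a condition resembling~\eqref{E:ap}. The same question has been asked about the Hilbert transform $H$.

The problem has been approached from two sides. On the side of necessary conditions, Muckenhoupt and Wheeden~\cite{MW} conjectured that~\eqref{E:M} is characterized by
\begin{equation}\label{E:tail}
\mathcal T(w,\sigma):=\sup_Q\,\sigma(Q)^{\frac1{p'}}
\left(\int_{\Rn}\frac{w(x)\,dx}{(\ell(Q)+|x-c_Q|)^{np}}\right)^{\frac1p}<\infty.
\end{equation}
This was disproved in~\cite{Sa}. Sarason's conjecture that $H$ is governed by the $A_2$-condition with Poisson averages was disproved by Nazarov~\cite{Na}, and Kakaroumpas and Treil~\cite{KT} extended the counterexample to all $p$.

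On the side of sufficient conditions, one enlarges, or ``bumps'', the averages in~\eqref{E:ap}. Neugebauer~\cite{N} used power means, P\'erez~\cite{P} used averages with respect to Banach function spaces, and P\'erez and Rela~\cite{PR} relaxed the assumption on the space. For singular integrals there are the Orlicz bump theorem of Lerner~\cite{L1} and Nazarov, Reznikov, Treil and Volberg~\cite{NRTV}, the entropy bumps of Treil and Volberg~\cite{TV} (see also~\cite{LS}), the conditions of Rahm and Spencer~\cite{RS}, and the recent separated bump theorem of Zhou~\cite{Z}.

Slav\'ikov\'a~\cite{Sl} showed that the conditions from~\cite{N,P,PR} are not necessary for~\eqref{E:M}. Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero~\cite{ALSU} proved that two-weighted $L^2$-bounds for a single Riesz transform are unstable under bi-Lipschitz changes of variable, for doubling weights if $n\geq2$ and for general measures if $n=1$. Consequently, no condition that is stable under such changes characterizes these bounds. This argument does not apply to $M$, since~\eqref{E:M} is stable. All these results leave open the possibility that a better choice of averages would succeed. We show that it would not.

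To say this precisely, we have to specify the conditions under consideration. For $A\geq 1$, let $\W_A$ be the set of weights $u$ on $\Rn$ such that
$$
\max\{u(y),1/u(y)\}\leq A\log(e+|y|)\quad\text{for a.e. } y\in\Rn,
$$
and let $\gamma$ be the standard Gaussian measure on $\Rn$. By a \emph{generalized average} we mean any functional $\alpha$ on weights, with values in $[0,\infty]$, which is positive and finite on each $\W_A$ and has the following property. For all $A\geq1$ and $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{E:regular}
|\log\alpha(u)-\log\alpha(u')|<\varepsilon
\quad\text{if } u,u'\in\W_A \text{ and } \gamma(\{u\neq u'\})<\delta.
\end{equation}
No linearity, monotonicity, locality or rearrangement invariance is assumed. The $\alpha$-average of $u$ over a cube $Q$ is
$$
\alpha(u;Q)=\alpha(u\circ\varphi_Q),\qquad \varphi_Q(y)=c_Q+\ell(Q)y.
$$
For example, let $Q_0=[-\frac12,\frac12]^n$ and $s\in\R$. Then $\|u^s\chi_{Q_0}\|_X$ is a generalized average whenever $X$ is a Banach function space with $\|\chi_E\|_X\to0$ as $|E|\to0$, $E\subset Q_0$. So are the entropy $\int_{Q_0}M(u\chi_{Q_0})$, the Poisson average $\int u(y)(1+|y|)^{-n-1}dy$ and its variants with other integrable powers, and the functional $1+\|T(u\chi_{Q_0})\|_{L^2}$ for any operator $T$ bounded on $L^2$.

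Let $\mu_Q$ be the joint distribution of $(w,\sigma)$ with respect to the normalized Lebesgue measure on $Q$. A \emph{condition of Muckenhoupt type} is a condition of the form
\begin{equation}\label{E:type}
\sup_{Q_1,\dots,Q_k}
F\Big((Q_i)_{i=1}^k,\ (\mu_{Q_i})_{i=1}^k,\ (\alpha_i(w;Q_i))_{i=1}^k,\ (\alpha_i(\sigma;Q_i))_{i=1}^k\Big)<\infty.
\end{equation}
Here $k$ is a positive integer, $\alpha_1,\dots,\alpha_k$ are generalized averages, and $F$ is a function with values in $[0,\infty]$ on which we impose two requirements. It does not change when all the cubes are translated by the same vector, and it increases by at most a fixed factor when its last $2k$ arguments are multiplied by numbers from $[\frac12,2]$. Its dependence on the distributions is arbitrary.

Since $F$ may vanish unless the cubes coincide, several averages can be used on one cube, and finitely many conditions of Muckenhoupt type can be merged into one. Conditions~\eqref{E:ap} and~\eqref{E:tail} and Sarason's condition are of Muckenhoupt type. So are all joint or separated bump conditions in rearrangement invariant spaces, and the entropy conditions with doubling gauge functions.

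Theorems on bumps often ask only for the existence of a suitable space or gauge, which may depend on the weights. It is therefore natural to put the problem in two forms.

\begin{question}\label{Q}
Is~\eqref{E:M} equivalent to a condition of Muckenhoupt type? If not, does every couple satisfying~\eqref{E:M} fulfill at least one condition of Muckenhoupt type that is sufficient for~\eqref{E:M}?
\end{question}

Both answers are negative. In the following theorem, a weight $u$ is doubling if $u(2Q)\leq Cu(Q)$ for all cubes $Q$. A Calder\'on--Zygmund operator is an $L^2$-bounded operator whose kernel satisfies the standard size and H\"older estimates. We write $R_1$ for the first Riesz transform, so that $R_1=H$ when $n=1$.

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and $n\geq1$. There is a couple $(w,\sigma)$ of doubling weights on $\Rn$ such that $M$ and all Calder\'on--Zygmund operators are bounded from $L^p(\sigma^{1-p})$ into $L^p(w)$, and which has the following property. For any generalized averages $\alpha_1,\dots,\alpha_k$ and any $\varepsilon>0$, there is a couple $(\tilde w,\tilde\sigma)$ of doubling weights such that:
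\begin{enumerate}
\item[(i)] $M$ is not bounded from $L^p(\tilde\sigma^{1-p})$ into $L^p(\tilde w)$, and $R_1$ is not bounded from $L^p(\tilde\sigma^{1-p})$ into $L^{p,\infty}(\tilde w)$;
\item[(ii)] for any cubes $Q_1,\dots,Q_k$ there is $z\in\Rn$ such that, for every $i$, the joint distribution of $(\tilde w,\tilde\sigma)$ on $Q_i$ equals that of $(w,\sigma)$ on $Q_i+z$, and
$$
\left|\log\frac{\alpha_i(\tilde w;Q_i)}{\alpha_i(w;Q_i+z)}\right|<\varepsilon,
\qquad
\left|\log\frac{\alpha_i(\tilde\sigma;Q_i)}{\alpha_i(\sigma;Q_i+z)}\right|<\varepsilon.
$$
\end{enumerate}
\end{theorem}

If $\varepsilon=\log2$, then~(ii) shows that $(\tilde w,\tilde\sigma)$ satisfies~\eqref{E:type} whenever $(w,\sigma)$ does. We thus obtain the following.

\begin{corollary}\label{C}
The couple $(w,\sigma)$ satisfies no condition of Muckenhoupt type that is sufficient for~\eqref{E:M}, or for the weak type $(p,p)$ inequality for $R_1$. Hence, even within the class of doubling weights, no condition of Muckenhoupt type, and no union of such conditions, characterizes any of the following: inequality~\eqref{E:M}; the strong or the weak type inequality for the Hilbert transform, or for $R_1$; the boundedness of all Calder\'on--Zygmund operators.
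\end{corollary}

\begin{remark}
Doubling cannot be replaced by $A_\infty$, because~\eqref{E:ap} is equivalent to~\eqref{E:M} when $\sigma\in A_\infty$ (see~\cite{P,Sl}). Nor can we allow an unbounded number of cubes in~\eqref{E:type}. Indeed, \eqref{E:sawyer} can be rewritten as an estimate for sums of the terms $\av{\sigma}_Q^p\,w(Q)$ over families of stopping cubes. Our theorem does not exclude characterizations by sums of this kind.
\end{remark}

Our second result deals with conditions given by products of norms. For these we need no continuity, invariance or finiteness assumption. Let $\mathcal F$ be any family of couples of nonnegative measurable functions on $\Rn$, and set
$$
[w,\sigma]_{\mathcal F}=\sup_{(g,f)\in\mathcal F}\ \int_{\Rn}g\,w^{\frac1p}\ \int_{\Rn}f\,\sigma^{\frac1{p'}}.
$$
By duality, every expression $\sup_i\|w^{1/p}\chi_{E_i}\|_{Y_i}\|\sigma^{1/p'}\chi_{F_i}\|_{X_i}$, with arbitrary families of Banach function spaces $X_i,Y_i$ and measurable sets $E_i,F_i$, has this form. So does $\mathcal T(w,\sigma)$. Let $\mathcal N(w,\sigma)$ be the best constant in the inequality $\|M(h\sigma)\|_{L^p(w)}\leq \mathcal N\|h\|_{L^p(\sigma)}$. This is the usual form of~\eqref{E:M} when $\sigma$ is allowed to vanish.

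\begin{theorem}\label{T:product}
Let $1<p<\infty$. Assume that $[w,\sigma]_{\mathcal F}\leq\mathcal N(w,\sigma)$ for all nonnegative locally integrable $w$ and $\sigma$. Then $[w,\sigma]_{\mathcal F}\leq C\,\mathcal T(w,\sigma)$ for all such $w$ and $\sigma$, with $C$ depending only on $n$ and $p$.
\end{theorem}

Thus the condition of Muckenhoupt and Wheeden is the strongest necessary condition of product form. As it is not sufficient, no quantity $[w,\sigma]_{\mathcal F}$ is comparable to $\mathcal N(w,\sigma)$.

In the proof of Theorem~\ref{T:main}, one weight is concentrated on a Cantor type set and the other in the gaps of a second such set. The inequalities fail if the two sets coincide, and hold if they differ substantially. There are exponentially many sets to choose from, but only polynomially many essentially different cubes on which they can be compared. This counting is a version of the fooling set method from communication complexity~\cite{KN}. Weights placed on a Cantor set and in its gaps appear in earlier counterexamples, for instance in~\cite{RSc}. The use of periodization and of a random walk to make weights doubling goes back to~\cite{Na,KT}.

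\section{Proof of Theorem~\ref{T:main}}\label{S:main}

All the weights that we construct depend on $x_1$ only, and we identify them with functions on $\R$. Null sets are ignored. Unless stated otherwise, the constants implicit in $\lesssim$ depend only on $n$ and $p$.

We fix a large power $K$ of $2$. It is an absolute constant, chosen in the proof of Lemma~\ref{L:bad}. A $K$-adic interval is an interval $[iK^s,(i+1)K^s]$ with $i,s\in\mathbb Z$. Its $K$ children are numbered from left to right. Let $L\geq1$ be an integer, called the \emph{depth}. Put $\Lambda_L=2\cdot3^{L(p+p')}$, and let $N$ be the least integer with $2^N\geq\Lambda_L$.

We first describe how to split a $K$-adic interval into intervals carrying the labels $0$, $+$ and $-$. A \emph{state} is a couple $(c,t)$, where $c$ is a label and $t\in\{1,\frac12,\dots,2^{-N},0\}$. The three states with $t=1$ are identified. If an interval has state $(c,t)$ with $t>0$, then its children number $K/4$, $K/2$ and $3K/4$ receive, in this order, the states
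$$
\begin{array}{ll}
(0,\tfrac12),\ (+,\tfrac12),\ (-,\tfrac12) &\text{if } t=1,\\[2pt]
(c,2t),\ (c,\tfrac t2),\ (c,\tfrac t2) &\text{if } 2^{-N}<t<1,\\[2pt]
(c,2t),\ (c,t),\ (c,0) &\text{if } t=2^{-N}.
\end{array}
$$
The other children keep the state $(c,t)$. An interval with state $(c,0)$ receives the label $c$, and the process stops there.

The states met by a random point form a finite Markov chain in which $t=0$ can be reached from every state. Hence almost every point ends in a labelled interval. Let $e_0,e_+,e_-$ be the standard basis of $\R^3$, and associate with the state $(c,t)$ the vector
\begin{equation}\label{E:vector}
(1-t)e_c+t\left(\tfrac13,\tfrac13,\tfrac13\right).
\end{equation}
The vector of an interval with $t>0$ is the mean of the vectors of its children. Therefore~\eqref{E:vector} lists the proportions of the interval filled by the three labels.

Now let $m\geq K$ be a power of $K$. We call $[0,1]$ the \emph{node} of level $0$. Every node $P$ of level $j<L$ is cut into $m$ equal \emph{cells}, numbered from left to right, and the above process is run in each cell, starting from $t=1$. The intervals labelled $0$ are the \emph{gaps} of $P$. Those labelled $+$ or $-$ are nodes of level $j+1$, the \emph{successors} of $P$. Nodes of level $L$ are not divided. A node $J$ of positive level has distance at least $|J|$ from the complement of its predecessor, so that
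\begin{equation}\label{E:whitney}
|J|\leq|I| \quad\text{if an interval $I$ meets $J$ and is not contained in the predecessor of $J$.}
\end{equation}

Let $S\in\{+,-\}^m$. We declare $[0,1]$ to be \emph{$S$-active}. A successor lying in the $i$-th cell of an $S$-active node is $S$-active if its label is $S(i)$. No other nodes are $S$-active. Let $A_j(S)$ be the union of the $S$-active nodes of level $j$, and $D_j(S)$ the union of their gaps. Then $|A_j(S)|=3^{-j}$ for $j\leq L$ and $|D_j(S)|=3^{-j-1}$ for $j<L$. For $q\in\{p,p'\}$, we set
$$
a_S=1+3^L\chi_{A_L(S)},\qquad
b_S=3^{-L(q-1)}+\sum_{j=0}^{L-1}3^{-j(q-1)}\chi_{D_j(S)}
\qquad\text{on }[0,1],
$$
and $a_S=b_S=1$ elsewhere. These functions take values in $[\Lambda_L^{-1},\Lambda_L]$, and the ratio of two values of either of them is at most $\Lambda_L$. On a node $P$ of level $j$ we have
\begin{equation}\label{E:basic}
\begin{aligned}
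&\av{a_S}_P=1+3^j \text{ if $P$ is $S$-active,}\qquad a_S=1 \text{ otherwise,}\\
&\av{b_S}_P\geq3^{-j(q-1)-1} \text{ if $P$ is $S$-active and } j<L,\qquad b_S=3^{-L(q-1)} \text{ otherwise,}\\
&b_S\leq2\cdot3^{-j(q-1)} \text{ in all cases.}
\end{aligned}
\end{equation}

Let $S,S'\in\{+,-\}^m$. A \emph{block of the first kind} is the couple $(w,\sigma)=(b_{S'},a_S)$ on $[0,1]$, with $q=p$. A \emph{block of the second kind} is the couple $(w,\sigma)=(a_S,b_{S'})$ on $[0,1]$, with $q=p'$. The block is \emph{bad} if $S'=S$, and \emph{good} if $S$ and $S'$ agree in at most $3m/4$ places. A couple of weights is \emph{built of blocks} if, on every interval $[z,z+1]$ with $z\in\mathbb Z$, it equals $(1,1)$ or a translate of a block. The kind and the parameters $L,m,S,S'$ may vary from block to block.

\begin{lemma}\label{L:doubling}
Both weights of a couple built of blocks are doubling.
\end{lemma}

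\begin{proof}
Let $u$ be one of the weights, and let $J$ be a $K$-adic interval with $|J|\leq1$. We claim that the means of $u$ over the first and the last child of $J$ equal $\av u_J$, and that the means over the other children are within a factor $8$ of $\av u_J$.

We may assume that $u$ is not constant on $J$. Let $P$ be the smallest node containing $J$. All the cells of $P$ have the same mean, so the claim holds if $J$ is longer than a cell. Otherwise $J$ lies in a cell and has a state $(c,t)$ with $t>0$. The mean of $u$ over a labelled interval of this cell depends only on the label. Denote the three means by $u_0,u_+,u_-$, and their arithmetic mean by $\bar u$. By~\eqref{E:vector}, $\av u_J=(1-t)u_c+t\bar u$. The first and the last child keep the state of $J$, and hence its mean. Since $\bar u\geq u_c/3$,
$$
\tfrac14(u_c+t\bar u)\leq (1-t)u_c+t\bar u\leq u_c+t\bar u.
$$
When we pass to a child, $u_c+t\bar u$ changes by a factor of at most $2$. (If $t=1$, we take for $c$ the first component of the state of the child. If $t$ drops to $0$, we use $2^{-N}\bar u\leq u_c$.) This proves the claim.

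Consider now two adjacent $K$-adic intervals of equal length. If the length is at least $1$, both means lie in $[\frac13,2]$. If it is less than $1$ and the intervals are not siblings, we can replace them by their parents without changing the means. Repeating this, we see that the two means are always within a factor $64$ of each other. Every interval $I$ contains a $K$-adic interval of length at least $|I|/(2K)$, and $2I$ is covered by a bounded number of consecutive $K$-adic intervals of that length. Thus $u$ is doubling.
\end{proof}

\begin{lemma}\label{L:good}
If $(w,\sigma)$ is built of good blocks, then $M$ and all Calder\'on--Zygmund operators are bounded from $L^p(\sigma^{1-p})$ into $L^p(w)$.
\end{lemma}

\begin{proof}
A family $\mathcal S$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\geq c_n|Q|$. If $T$ is $M$ or a Calder\'on--Zygmund operator, and $h$ is bounded with compact support, then $|Th|$ is dominated almost everywhere by a constant multiple of a sum of boundedly many functions $\sum_{Q\in\mathcal S}\av{|h|}_Q\chi_Q$ with $\mathcal S$ sparse; see~\cite{L2,LN}. By duality, it is enough to show that
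\begin{equation}\label{E:sparse}
\sum_{Q\in\mathcal S}\av{f\sigma}_Q\av{gw}_Q|Q|\lesssim\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}
\end{equation}
for every sparse $\mathcal S$ and all $f,g\geq0$.

Call a node of a block \emph{common} if its level is less than $L$ and it is both $S$-active and $S'$-active. Call it \emph{terminal} if it is maximal among the nodes that are not common. We also regard $\R$ as a common node of level $-1$, whose successors are the nodes of level $0$ of all the blocks.

Let $Q\in\mathcal S$, and let $I$ be its projection onto the first axis. If $I$ lies in a terminal node, we assign $Q$ to that node. Otherwise we assign $Q$ to the smallest node containing $I$, which is common.

Let $P$ be a common node. For every successor $J$ of a successor of $P$, tile $J\times\R^{n-1}$ by dyadic cubes of sidelength $|J|$. Denote the family of all these cubes by $\G(P)$. For terminal $P$ we put $\G(P)=\emptyset$. In both cases, let $\Omega_P$ be the part of $P\times\R^{n-1}$ not covered by $\G(P)$, and define
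$$
E_Ph=h\chi_{\Omega_P}+\sum_{G\in\G(P)}\av h_G\chi_G.
$$
We have
\begin{equation}\label{E:local}
\|E_Pw\|_\infty\|E_P\sigma\|_\infty^{p-1}\lesssim1.
\end{equation}
For $P=\R$, both norms are at most $4$. In a block of either kind, \eqref{E:local} amounts to $\|E_Pb_{S'}\|_\infty\|E_Pa_S\|_\infty^{q-1}\lesssim1$, and this follows from~\eqref{E:basic}. Indeed, if $P$ is common and of level $j$, then $E_Pa_S\leq1+3^{j+2}$ and $E_Pb_{S'}\leq2\cdot3^{-j(q-1)}$. If $P$ is terminal, then either $a_S=1$ and $b_{S'}\leq2$ on $P$, or $a_S\leq2\cdot3^L$ and $b_{S'}=3^{-L(q-1)}$ on $P$.

If $Q$ is assigned to $P$, then by~\eqref{E:whitney} every cube of $\G(P)$ meeting $Q$ lies in $3Q$. Hence $\av h_Q\leq3^n\av{E_Ph}_{3Q}$ for $h\geq0$. Using sparseness, the unweighted maximal theorem and~\eqref{E:local}, we obtain
\begin{align*}
\sum_{Q\text{ assigned to }P}\av{f\sigma}_Q\av{gw}_Q|Q|
&\lesssim\int_{\Rn}M(E_P(f\sigma))\,M(E_P(gw))\\
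&\lesssim\|E_P(f\sigma)\|_{L^p}\|E_P(gw)\|_{L^{p'}}
\lesssim X_P^{\frac1p}Y_P^{\frac1{p'}},
\end{align*}
where
$$
X_P=\int_{\Omega_P}f^p\sigma+\sum_{G\in\G(P)}\left(\frac1{\sigma(G)}\int_Gf\sigma\right)^p\sigma(G),
$$
and $Y_P$ is defined in the same way from $g$, $w$ and $p'$. By H\"older's inequality, \eqref{E:sparse} will follow from
$$
\sum_PX_P\lesssim\int_{\Rn} f^p\sigma \qquad\text{and}\qquad \sum_PY_P\lesssim\int_{\Rn} g^{p'}w.
$$
Every point belongs to at most three of the sets $\Omega_P$. By the dyadic Carleson embedding theorem, it therefore remains to check that the family $\G=\bigcup_P\G(P)$ satisfies
\begin{equation}\label{E:carleson}
\sum_{G'\in\G,\ G'\subset G}u(G')\lesssim u(G),\qquad G\in\G,\quad u\in\{w,\sigma\}.
\end{equation}

Let $J$ be a common node of a block. Its common successors occur only in the cells where $S$ and $S'$ agree, and they fill at most a third of each such cell. So the common nodes lying $d$ levels below $J$ fill at most the fraction $4^{-d}$ of $J$. By~\eqref{E:basic}, the mean of $a_S$ over any of them is at most $3^d\av{a_S}_J$, and the mean of $b_{S'}$ is at most $6\av{b_{S'}}_J$. Summing over $d$, we get
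$$
\sum_{P\subset J,\ P\text{ common}}\ \int_Pu\leq8\int_Ju.
$$
This holds trivially when $J$ is not common. Now let $G\in\G$ project onto the node $J$. A cube $G'\in\G$ contained in $G$ projects onto $J$, or onto a successor of $J$, or else it belongs to $\G(P)$ for a common node $P\subset J$. Hence the left-hand side of~\eqref{E:carleson} is at most $10u(G)$.
\end{proof}

\begin{lemma}\label{L:bad}
If the absolute constant $K$ is large enough, then for all $L$, $m$, $S$ and $q\in\{p,p'\}$ there is a bounded set $E\subset[0,1]\times\R^{n-1}$ of positive measure such that
$$
\int_{[0,1]\times\R^{n-1}}|T(a_S\chi_E)|^q\,b_S\gtrsim L\,a_S(E)
\qquad\text{for } T=M \text{ and for } T=R_1.
$$
\end{lemma}

\begin{proof}
Let first $n=1$. Put $E=A_L(S)$ and $u=3^L\chi_E$. Then $a_S\chi_E=(1+3^{-L})u$ and $a_S(E)\leq2$. It suffices to show that
\begin{equation}\label{E:level}
\int_{D_j(S)}|Tu|^q\gtrsim3^{jq}\,3^{-j},\qquad 0\leq j<L,
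\end{equation}
since we can then multiply by $3^{-j(q-1)}$ and sum over $j$. For $T=M$ this is clear, because $u$ has mean $3^j$ over every $S$-active node of level $j$.

Let $T=H$, and consider the $i$-th cell of an $S$-active node of level $j$. Let $B$ be the child of this cell with state $(S(i),\frac12)$. Make the increasing affine change of variable that takes $B$ to $[0,1]$, and let $U$ be the function into which $3^{-j}u$ is transformed. By~\eqref{E:vector}, $\int_0^1U=2$. Put $\rho=K/8$. The intervals $[r,r+1]$, where $r\in\mathbb Z$ and $0<|r|\leq\rho$, correspond to children of the cell with $t=1$. On all of them, $U$ is a translate of one function $U_0\geq0$ on $[0,1]$, and $\int_0^1U_0=1$. Moreover,
\begin{equation}\label{E:growth}
\int_{-s}^sU\leq54s,\qquad s\geq1.
\end{equation}
If $j=L-1$, this holds because $U\leq3$. If $j<L-1$, then $U$ is supported on the nodes of level $j+2$ and has mean at most $9$ over each of them. The interval $[-s,s]$ is not contained in a node of level $j+1$, so by~\eqref{E:whitney} those that meet it lie in $[-3s,3s]$.

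For almost every $x\in(10,11)$,
$$
\pi\big(HU(x)-HU(x+1)\big)=\int_\R\frac{U(y)-U(y+1)}{x-y}\,dy.
$$
The numerator vanishes for $1<|y|<\rho$. The interval $[-1,1]$ contributes
$$
\int_0^1\frac{U(y)-U_0(y)}{(x-y)(x-y+1)}\,dy\geq\frac2{132}-\frac1{90}>\frac1{250}.
$$
By a shift of the variable and~\eqref{E:growth}, the contribution of $|y|>\rho$ is bounded in absolute value by
$$
C\int_{|y|>\rho}\frac{U(y)}{y^2}\,dy+\frac C\rho\leq\frac{C'}\rho,
$$
with absolute constants $C$ and $C'$. We fix $K\geq2^{10}$ so large that $C'/\rho<1/500$. Then $|HU(x)|+|HU(x+1)|\geq1/(500\pi)$.

For a third of the points $x\in(10,11)$, both $x$ and $x+1$ correspond to points of $D_j(S)$. Thus $|Hu|\gtrsim3^j$ on a subset of $D_j(S)$ that fills a fixed proportion of the cell. Summing over all the cells of the $S$-active nodes of level $j$, we get~\eqref{E:level}.

For $n\geq2$, take $E=A_L(S)\times[-R,R]^{n-1}$ with $R$ large, and integrate only over $[0,1]\times[-\frac R2,\frac R2]^{n-1}$. On this set, the lower bound for $M(3^L\chi_E)$ is the same as before. The kernel of $R_1$, integrated over the last $n-1$ variables, gives the kernel of $H$. Hence $R_1(3^L\chi_E)(x)=Hu(x_1)+O(R^{-2})$ there, and the lemma follows for $R$ large enough.
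\end{proof}

The next lemma is the main step. It says that a suitable bad block cannot be told apart from good ones on any $k$ cubes.

\begin{lemma}\label{L:count}
Fix $L$, $q$, generalized averages $\alpha_1,\dots,\alpha_k$ and $\varepsilon>0$. If $m$ is large enough, there is $S\in\{+,-\}^m$ with the following property. For any cubes $Q_1,\dots,Q_k$ there is $S'$, agreeing with $S$ in at most $3m/4$ places, such that for every $i$ the couples $(a_S,b_S)$ and $(a_S,b_{S'})$ have the same joint distribution on $Q_i$, and
$$
|\log\alpha_i(b_S;Q_i)-\log\alpha_i(b_{S'};Q_i)|<\varepsilon.
$$
\end{lemma}

\begin{proof}
In this proof, constants may depend on everything except $m$. Choose $\delta$ so that~\eqref{E:regular} holds for all $\alpha_i$, with $A=\Lambda_L$ and with $\varepsilon/3$ in place of $\varepsilon$. Each $\log\alpha_i$ is bounded on $\W_{\Lambda_L}$. To see this, split $\Rn$ into finitely many sets of Gaussian measure less than $\delta$, and change a given weight to $1$ on one set at a time.

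\smallskip
\emph{Step 1: there are few essentially different cubes.}
The \emph{address} $\operatorname{ad}(x)$ of $x\in[0,1]$ is the sequence of cell numbers and labels met by $x$ until it reaches a gap or a node of level $L$. All points outside $[0,1]$ get one additional address. The value $b_S(x)$ is determined by $S$ and $\operatorname{ad}(x)$. We claim that the cubes can be divided into at most $m^C$ classes in such a way that, for $Q$ and $Q'$ in the same class, $\operatorname{ad}\circ\varphi_Q$ and $\operatorname{ad}\circ\varphi_{Q'}$ differ on a set of Gaussian measure less than $\delta$.

Fix $R\geq1$ with $\gamma(\{|y_1|>R\})<\delta/2$. Let $c$ be the first coordinate of $c_Q$, and let $\ell=\ell(Q)$. If $\ell$ exceeds a suitable constant, then $\gamma(\{c+\ell y_1\in[0,1]\})<\delta/2$. We put all such cubes into one class.

For the other cubes, let $\lambda$ be the power of $K$ with $2R\ell\leq\lambda<2KR\ell$. Note that $\lambda$ is bounded. The interval $[c-R\ell,c+R\ell]$ lies in the union of two adjacent $K$-adic intervals of length $\lambda$. Rescale this union to $[0,2]$, and let $h$ be the function into which $\operatorname{ad}$ is transformed. Then
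$$
\operatorname{ad}(c+\ell y_1)=h(c'+\ell'y_1)\quad\text{for } |y_1|\leq R,
\qquad c'\in[0,2],\quad \frac1{2KR}<\ell'\leq\frac1{2R}.
$$

There are $O(m^{2L+2})$ possible functions $h$. Indeed, the rescaled restriction of $\operatorname{ad}$ to a $K$-adic interval $J\subset[0,1]$ is determined by two pieces of information. The first is the sequence of cell numbers and labels leading to the smallest node or gap containing $J$. The second, needed only for a node of level less than $L$, is either the set of cells forming $J$, or the number of the cell containing $J$ together with the state of $J$. This gives $O(m^{L+1})$ possibilities. A $K$-adic interval of length $\lambda$ that is not contained in $[0,1]$ either avoids $(0,1)$ or equals $[0,\lambda]$, which adds $O(1)$ possibilities.

Let $\eta>0$ be a small constant. The address of a point is decided after at most $L$ passages from a node to a cell, each dividing the length by at most $m$, and at most $L$ runs of the Markov chain, which does not depend on $m$. Hence there is a constant $C_1$, a power of $K$, with the following property. If $\tau=(C_1m^L)^{-1}$, then every $h$ is constant on each $K$-adic interval of length $\tau$ in $[0,2]$, apart from exceptional intervals of total length less than $\eta$.

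Suppose that two cubes have the same $h$, and that their parameters $c'$, as well as their parameters $R\ell'$, differ by less than $\eta\tau$. Then their address functions agree at every $y$ with $|y_1|\leq R$, unless $c'+\ell'y_1$ lies in an exceptional interval or within $2\eta\tau$ of a multiple of $\tau$. These $y_1$ form a set of Lebesgue measure at most $18KR\eta$, which is less than $\delta/2$ for small $\eta$. So $O(m^{2L+2}\tau^{-2})$ classes suffice, and the claim follows.

Choose a representative $Q^*$ in the class of each cube $Q$. Then
\begin{equation}\label{E:net}
|\log\alpha_i(b_S;Q)-\log\alpha_i(b_S;Q^*)|<\varepsilon/3 \quad\text{for all } S,\ Q \text{ and } i.
\end{equation}

\emph{Step 2: the distribution on a cube depends on few signs.}
Let $I$ be the projection of a cube $Q$ onto the first axis. Call a cell \emph{cut} if its interior contains an endpoint of $I$. At most $2L$ cells are cut. Let $\Gamma(Q)\subset\{1,\dots,m\}$ be the set of their numbers. We claim that $(a_S,b_S)$ and $(a_S,b_{S'})$ have the same joint distribution on $Q$ if $S=S'$ on $\Gamma(Q)$. Since $a_S=1$ on all the gaps, while $b_S=b_{S'}$ outside the gaps, it suffices to check that
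\begin{equation}\label{E:same}
|I\cap D_j(S)|=|I\cap D_j(S')|,\qquad 0\leq j<L.
\end{equation}

The interval $[0,1]$ is partitioned into the maximal uncut cells, and those gaps and nodes of level $L$ that are contained only in cut cells. On the pieces of the latter type, $D_j(S)$ and $D_j(S')$ coincide. Let $J$ be a maximal uncut cell, belonging to a node $P$ of level $s$. Then $J$ lies in $I$ or does not overlap $I$. All the cells containing $P$ are cut, so $P$ is $S$-active if and only if it is $S'$-active. If it is active and $j\geq s$, then both $D_j(S)$ and $D_j(S')$ fill the fraction $3^{s-j-1}$ of $J$. Otherwise neither of them meets $J$. This proves~\eqref{E:same}.

\smallskip
\emph{Step 3: counting.}
By Hoeffding's inequality, the proportion of vectors in $\{+,-\}^m$ that agree with a given one in more than $3m/4$ places is at most $e^{-m/8}$. A maximal set $\mathcal C\subset\{+,-\}^m$ in which any two distinct vectors agree in at most $3m/4$ places therefore has at least $e^{m/8}$ elements.

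A \emph{query} consists of $k$ representatives $Q_1^*,\dots,Q_k^*$ and a set $\Gamma\subset\{1,\dots,m\}$ with at most $2kL$ elements. The \emph{answer} of $S$ to this query consists of the restriction of $S$ to $\Gamma$ and the integer parts of the numbers $3\varepsilon^{-1}\log\alpha_i(b_S;Q_i^*)$, $i=1,\dots,k$. There are at most $m^C$ queries, and each has a bounded number of possible answers. Call $S\in\mathcal C$ \emph{exposed} if, for some query, no other element of $\mathcal C$ gives the same answer as $S$. A query together with an answer exposes at most one vector, so $O(m^C)$ vectors are exposed. For large $m$, we can thus choose $S\in\mathcal C$ that is not exposed.

Given $Q_1,\dots,Q_k$, consider the query formed by their representatives and by $\Gamma=\bigcup_i\Gamma(Q_i)$. Some $S'\in\mathcal C\setminus\{S\}$ gives the same answer as $S$. By~\eqref{E:net} and Step~2, it has the required properties.
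\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We begin with the couple $(w,\sigma)$. A \emph{configuration} is a couple built of finitely many good blocks, all placed in $[0,\infty)$. There are countably many configurations. Arrange them in a sequence $\mathcal P_1,\mathcal P_2,\dots$ in which each occurs infinitely often. Let the blocks of $\mathcal P_r$ lie in $[0,d_r]$, and let its weights take values in $[h_r^{-1},h_r]$. Choose positive integers $\xi_r$ with
$$
\xi_r\geq\xi_{r-1}+d_{r-1}+\exp\big(r+\max_{s\leq r}h_s\big),\qquad r\geq2.
$$
Let $(w,\sigma)$ be the translate of $\mathcal P_r$ on $[\xi_r,\xi_r+d_r]$, for every $r$, and let $w=\sigma=1$ elsewhere. By Lemmas~\ref{L:doubling} and~\ref{L:good}, these weights are doubling, and $M$ and all Calder\'on--Zygmund operators are bounded.

Fix a configuration $\mathcal P=(w_0,\sigma_0)$ with values in $[h^{-1},h]$, a cube $Q$ and a generalized average $\alpha$. Let $r\to\infty$ through the indices with $\mathcal P_r=\mathcal P$, and put $Q^r=Q+(\xi_r,0,\dots,0)$. For large $r$, the couple $(w,\sigma)$ on $Q^r$ is a translate of $\mathcal P$ on $Q$. Also for large $r$, if $\varphi_{Q^r}(y)$ belongs to the copy of some $\mathcal P_s$ with $s\neq r$, then $|y|\geq e^{r/2+h_s}$. Hence $w\circ\varphi_{Q^r}$ and $w_0\circ\varphi_Q$ both lie in $\W_h$, and they agree for $|y|<e^{r/2}$. The same is true of $\sigma$ and $\sigma_0$. By~\eqref{E:regular},
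\begin{equation}\label{E:limit}
\alpha(w;Q^r)\to\alpha(w_0;Q),\qquad \alpha(\sigma;Q^r)\to\alpha(\sigma_0;Q).
\end{equation}

Now let $\alpha_1,\dots,\alpha_k$ and $\varepsilon$ be given, and put $\varepsilon'=\varepsilon/4$. Choose $\delta_L$ so that~\eqref{E:regular} holds for all $\alpha_i$ with $A=\Lambda_L$ and $\varepsilon'$. We select integers $0=t_1<z_1<t_2<z_2<\cdots$ inductively, so that for $L\geq2$:
\begin{enumerate}
\item[(a)] $\gamma(\{0\leq c+\ell y_1\leq z_{L-1}+1\})<\delta_L/2$ whenever $\ell>0$ and $|c|+\ell\geq t_L$;
\item[(b)] $z_L\geq t_L(1+\rho_L)$, where $\rho_L\geq e^{\Lambda_L}$ and $\gamma(\{|y_1|\geq\rho_L\})<\delta_{L-1}/2$.
\end{enumerate}
On $[z_L,z_L+1]$ we place a bad block of depth $L$, of the first kind if $L$ is odd and of the second kind if $L$ is even. Its parameters $m$ and $S$ are taken from Lemma~\ref{L:count}, applied with $\varepsilon'$. This defines $(\tilde w,\tilde\sigma)$. Both weights are doubling by Lemma~\ref{L:doubling}.

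Let us prove~(i). Lemma~\ref{L:bad}, applied to the blocks of the first kind, gives sets $E$ with
$$
\int_{\Rn}|T(\tilde\sigma\chi_E)|^p\,\tilde w\gtrsim L\,\tilde\sigma(E)
=L\int_{\Rn}(\tilde\sigma\chi_E)^p\,\tilde\sigma^{1-p},\qquad T=M,\ R_1,
$$
for every odd $L$. So $M$ and $R_1$ are not of strong type. If $R_1$ were of weak type, then for bounded sets $E$ and bounded compactly supported $f$ we would have
$$
\left|\int_{\Rn} R_1(\tilde w\chi_E)f\right|=\left|\int_E(R_1f)\,\tilde w\right|
\leq C\,\tilde w(E)^{\frac1{p'}}\|f\|_{L^p(\tilde\sigma^{1-p})}.
$$
By duality, $\int|R_1(\tilde w\chi_E)|^{p'}\tilde\sigma\leq C^{p'}\tilde w(E)$. This contradicts Lemma~\ref{L:bad} for the blocks of the second kind.

To prove~(ii), we first observe that only one block matters for a given cube $Q$. Let $c$ be the first coordinate of $c_Q$, and define $L=L(Q)$ by $t_L\leq|c|+\ell(Q)<t_{L+1}$. Consider any couple built of blocks placed at some of the points $z_j$, the block at $z_j$ having depth $j$. Let $u$ be one of its weights, and let $u^Q$ be obtained from $u$ by replacing all the blocks except the one at $z_L$ by $1$. If $\varphi_Q(y)$ lies in the block at $z_j$ with $j>L$, then $|y_1|\geq\rho_j\geq e^{\Lambda_j}$ and $|y_1|\geq\rho_{L+1}$, by~(b). Hence $u\circ\varphi_Q$ and $u^Q\circ\varphi_Q$ belong to $\W_{\Lambda_L}$. By~(a) and~(b), they differ on a set of Gaussian measure less than $\delta_L$. Therefore
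\begin{equation}\label{E:one}
|\log\alpha_i(u;Q)-\log\alpha_i(u^Q;Q)|<\varepsilon',\qquad i=1,\dots,k.
\end{equation}

Given $Q_1,\dots,Q_k$, choose $L_0\geq\max_iL(Q_i)$ so large that the blocks of $(\tilde w,\tilde\sigma)$ of depth greater than $L_0$ do not meet these cubes. Replace all those blocks by $(1,1)$. For $L\leq L_0$, replace the block of depth $L$ by the good block that Lemma~\ref{L:count} provides for the cubes $Q_i-(z_L,0,\dots,0)$. We obtain a configuration $\mathcal P=(w_0,\sigma_0)$ which has the same joint distribution as $(\tilde w,\tilde\sigma)$ on every $Q_i$. Using Lemma~\ref{L:count} once and~\eqref{E:one} twice, we get
$$
|\log\alpha_i(\tilde w;Q_i)-\log\alpha_i(w_0;Q_i)|<3\varepsilon',
\qquad
|\log\alpha_i(\tilde\sigma;Q_i)-\log\alpha_i(\sigma_0;Q_i)|<3\varepsilon'.
$$
By~\eqref{E:limit}, assertion~(ii) holds with $z=(\xi_r,0,\dots,0)$ for every sufficiently large $r$ such that $\mathcal P_r=\mathcal P$.
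\end{proof}

\begin{remark}
Suppose that $(\tilde w,\tilde\sigma)$ is built of blocks of the first kind only. Then $M$ and $R_1$ still fail to be of strong type, and in~(ii) we even have $\tilde\sigma(x)=\sigma(x+z)$ on $Q_1\cup\dots\cup Q_k$. For the strong type inequalities, Corollary~\ref{C} therefore remains true if $F$ is allowed to depend on the restrictions of $\sigma$ to the cubes in an arbitrary translation invariant way. This covers the conditions from~\cite{P,PR} for every translation invariant Banach function space.
\end{remark}

\section{Proof of Theorem~\ref{T:product}}\label{S:product}

The point is that a product of two integrals can be recovered, up to a constant, from parts of the two weights with well separated supports.

\begin{proof}[Proof of Theorem~\ref{T:product}]
Fix $w$, $\sigma$ and $(g,f)\in\mathcal F$. The hypothesis remains valid when $g$ and $f$ are decreased. By monotone convergence, we may thus assume that the measures $d\mu=gw^{1/p}dx$ and $d\nu=f\sigma^{1/p'}dx$ have bounded densities with compact support. We may also assume that they are nonzero. Let $\bar\mu$ and $\bar\nu$ be the corresponding probability measures, and put $\theta=\frac12\,3^{-n}$. The function
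$$
r\mapsto\sup_{\ell(Q)=r}\max\{\bar\mu(Q),\bar\nu(Q)\}
$$
is continuous and has limits $0$ and $1$ at the ends of $(0,\infty)$. Choose $r$ at which it equals $\theta$, and a cube $Q$ of sidelength $r$ with $\max\{\bar\mu(Q),\bar\nu(Q)\}\geq\theta/2$. Since $3Q$ is a union of $3^n$ cubes of sidelength $r$, the set $\Omega=\Rn\setminus3Q$ satisfies $\bar\mu(\Omega)\geq\frac12$ and $\bar\nu(\Omega)\geq\frac12$. Applying the hypothesis to the couples $(w\chi_\Omega,\sigma\chi_Q)$ and $(w\chi_Q,\sigma\chi_\Omega)$, we get
$$
\frac\theta4\,\mu(\Rn)\nu(\Rn)\leq\max\{\mu(\Omega)\nu(Q),\mu(Q)\nu(\Omega)\}
\leq\max\{\mathcal N(w\chi_\Omega,\sigma\chi_Q),\mathcal N(w\chi_Q,\sigma\chi_\Omega)\}.
$$

Let $\|h\|_{L^p(\sigma)}\leq1$. For $x\in\Omega$, H\"older's inequality yields
$$
M(h\sigma\chi_Q)(x)\lesssim\frac{\sigma(Q)^{\frac1{p'}}}{(\ell(Q)+|x-c_Q|)^n},
$$
and so $\mathcal N(w\chi_\Omega,\sigma\chi_Q)\lesssim\mathcal T(w,\sigma)$. If a cube $Q'$ meets both $Q$ and $\Omega$, then $Q\subset3Q'$, and
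$$
w(Q)^{\frac1p}\av{|h|\sigma}_{Q'}\leq\frac{w(3Q')^{\frac1p}\sigma(Q')^{\frac1{p'}}}{|Q'|}\lesssim\mathcal T(w,\sigma).
$$
Hence also $\mathcal N(w\chi_Q,\sigma\chi_\Omega)\lesssim\mathcal T(w,\sigma)$. Taking the supremum over $(g,f)\in\mathcal F$ finishes the proof.
\end{proof}

\end{document}
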